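\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RU}{\mathrm U}
\newcommand{\CP}{\mathcal P}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Ft}{\mathfrak t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

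\begin{document}
\title[The range of the multiplicity formula]{The range of the multiplicity formula for induced representations: Bessel and Fourier-Jacobi models over Archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C. Chen proved that the Bessel or Fourier-Jacobi multiplicity of an Archimedean standard module equals that of its inducing datum. We study this formula for exponents of any sign and in any order. We show that it holds exactly when the inducing datum has multiplicity zero, or a local Rankin-Selberg $L$-factor keeps its order of pole at $1/2$ on passing to an explicit standard quotient. Over $\C$ this criterion covers all parameters. Over $\R$ it covers all parameters except those with a half-integral factor of negative exponent. We also give a sufficient condition valid for all parameters over both fields.
\end{abstract}
\maketitle
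\tableofcontents

\section{Introduction}

Let $F=\R$ or $\C$, and let $E/F$ have degree at most two. The local Gan-Gross-Prasad conjecture \cite{GGP} concerns hermitian or skew-hermitian spaces $V,W$ over $E$, one contained in the other with split complement, and the group $G=G_V\times G_W$. In the Bessel cases, $G$ is $\SO(V)\times\SO(W)$ or $\RU(V)\times\RU(W)$. In the Fourier-Jacobi cases, it is a product of two unitary groups, or of a symplectic and a metaplectic group (two symplectic groups if $F=\C$). For Casselman-Wallach representations, we write $m(\pi_V\boxtimes\pi_W)$ for the Bessel or Fourier-Jacobi multiplicity of \cite[\S2]{Ch}. The Weil representation is suppressed from this notation, and either space may be the larger one.

The Archimedean conjecture is now a theorem; see \cite{CCZ} for the last case and for the history. The passage from tempered to generic parameters rests on a multiplicity formula, which we now recall.

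A \textbf{block} is an essentially square-integrable representation $\delta$ of some $\GL_n(E)$. Its \textbf{entries} are the coordinates of its infinitesimal character. If $E=\C$, a block is a character $z^a\bar z^b$, with entries $a,b$. If $E=\R$, it is a character $|\cdot|^a\mathrm{sgn}^\varepsilon$, with entry $a$, or a twisted discrete series $D(a,b)$ of $\GL_2(\R)$, with entries $a,b$ and $a-b\in\Z_{>0}$. The \textbf{exponent} $e(\delta)$ is the real number for which $\delta|\det|^{-e(\delta)}$ is unitary. Consider
\begin{equation}\label{eq:pi}
\pi=(\sigma_V\rtimes\pi_{V_0})\boxtimes(\sigma_W\rtimes\pi_{W_0}),\qquad
\sigma_V=\delta_1\times\cdots\times\delta_l,\quad \sigma_W=\eta_1\times\cdots\times\eta_{l'},
\end{equation}
where the $\delta_i,\eta_j$ are blocks and the \textbf{cores} $\pi_{V_0},\pi_{W_0}$ are discrete series. Put $m_0=m(\pi_{V_0}\boxtimes\pi_{W_0})\in\{0,1\}$. If $F=\C$, the cores are trivial and $m_0=1$. We call $\pi$ \textbf{standard} if both sequences of exponents are weakly decreasing and nonnegative. The main theorem of Chen \cite{Ch} is the formula
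\begin{equation}\label{eq:formula}
m(\pi)=m_0
\end{equation}
for standard $\pi$. It follows work of M\oe glin and Waldspurger \cite{MW} in the $p$-adic case and of Xue \cite{Xue1,Xue2} for real unitary groups. Our aim is to find the set of all $\pi$ for which \eqref{eq:formula} holds.

Our exact criterion requires the following condition.
\begin{itemize}
\item[(P)] Either $F=\C$, or every block of $\pi$ with entries in $\frac12\Z$ has nonnegative exponent.
\end{itemize}
This places no condition on the order of the blocks.

Let $\theta$ generate $\mathrm{Gal}(E/F)$, and put $\sigma^*(g)=\sigma(\theta({}^tg^{-1}))$. Define
\[
\ord(\pi)=\text{the order of the pole at $s=\tfrac12$ of }\ L\big(s,(\sigma_V\times\sigma_V^*)\times(\sigma_W\times\sigma_W^*)\big).
\]
We allow the following \textbf{moves} on $\sigma_V$, and likewise on $\sigma_W$.
\begin{itemize}
\item[(M1)] If $e(\delta_i)<e(\delta_{i+1})$, replace $\delta_i\times\delta_{i+1}$ by its generic constituent, written as a product of blocks with decreasing exponents.
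\item[(M2)] If $e(\delta_l)<0$, replace $\delta_l$ by $\delta_l^*$. There is one exception: if $F=\C$, $\delta_l=z^{-a}\bar z^{-b}$, and the principal series $\delta_l\rtimes1$ of $\SO_3$ or $\Sp_2$ is reducible, replace $\delta_l$ by one of $z^{\pm a}\bar z^{\mp b}$ with nonnegative exponent.
\end{itemize}
Under (P), each move replaces $\pi$ by a quotient. Every maximal sequence of moves ends with a standard representation, which we denote by $\pi^\flat$.

\begin{theorem}\label{thm:1}
Assume \textup{(P)}, in any Bessel or Fourier-Jacobi case and in any corank.
\begin{enumerate}
\item If $m_0=0$, then $m(\pi)=0$.
\item If $m_0=1$, then for any choice of moves $\ord(\pi^\flat)\leqslant\ord(\pi)$, and
\[
m(\pi)=1\iff\ord(\pi^\flat)=\ord(\pi).
\]
If the inequality is strict, then $m(\pi)\geqslant2$.
\end{enumerate}
\end{theorem}

Over $\C$, this decides \eqref{eq:formula} for every principal series. Under (P), a failure needs both a reducible move and a pole, so the formula holds outside a set of codimension two. The exceptional set can also have components of higher codimension (Example \ref{ex:2}).

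Our second theorem does not assume (P). Let $P=MN\subset G$ be the inducing parabolic subgroup. Let $\Ft$ be the complexification of a Cartan subalgebra of $M$ that is compact modulo the center, and let $\lambda\in\Ft^*$ be the Harish-Chandra parameter of the inducing datum. For a continuous embedding $\iota:E\to\C$, put $V_\iota=V\otimes_{E,\iota}\C$, and define $W_\iota$ similarly. Normalize the invariant form so that the nonzero weights of these spaces have length one. A \textbf{linking weight} is the sum of a nonzero weight of $V_\iota$ and a nonzero weight of $W_\iota$, for the same $\iota$. A root $\beta$ of $\Ft$ in $N$, with complex conjugate $\bar\beta$, is
\begin{itemize}
\item \textbf{inverted} if $(\lambda,\beta^\vee)$ and $(\lambda,\bar\beta^\vee)$ are negative integers;
\item \textbf{separated} if, for some linking weight $\mu$, the numbers $(\lambda,\mu)$ and $(\lambda,s_\beta\mu)$ lie in $\frac12+\Z$ and have opposite signs.
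\end{itemize}
For a long root of a real metaplectic group, $\beta^\vee$ means twice the usual coroot.

\begin{theorem}\label{thm:2}
Let $\pi$ be any representation \eqref{eq:pi}. If there is no inverted root $\beta$ such that both $\beta$ and $\bar\beta$ are separated, then $m(\pi)=m_0$.
\end{theorem}

Theorem \ref{thm:1} is false over $\R$ without (P) (Example \ref{ex:3}). In that remaining range we prove only the sufficient condition of Theorem \ref{thm:2}. We also do not compute $m(\pi)$ when it exceeds $m_0$.

Outside the standard range, the closest earlier results are the following. Frahm \cite{Fr} computed multiplicities of principal series at generic parameters. Complete answers in real rank one are due to Kobayashi and Speh \cite{KS1}, and Clerc \cite{Cl} treated spherical triple products. For $(\GL_{n+1}(\R),\GL_n(\R))$, Ditlevsen and Frahm \cite{DF} constructed a holomorphic family of functionals whose zero set has codimension two, and found part of that zero set. Under (P), we determine the zero set of the analogous family for classical groups, and show that it is exactly the set where \eqref{eq:formula} fails.

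Our proofs take the results of \cite{Ch} as input and have three further ingredients.
\begin{enumerate}
\item (Translation) Tensoring with the standard representation gives an inequality between multiplicities. This idea, and the role of the signs of $(\lambda,\mu)$, come from the ``fences'' of Kobayashi and Speh \cite{KS2} and Kobayashi \cite{Ko}. Their stability theorems concern corank one and stay within a Weyl chamber. We need to pass through singular infinitesimal characters and to include the Weil representation.
\item (Families) Rankin-Selberg integrals give explicit functionals for large exponents. By translation we obtain holomorphic families near every parameter.
\item (Wall crossing) Along a reducibility wall, two such families differ by a holomorphic function. Its zero set is a divisor, so it can be found at points where all but a few blocks are in general position.
\end{enumerate}

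Section \ref{sec:2} collects known results. Section \ref{sec:3} proves Theorem \ref{thm:2}. Section \ref{sec:4} constructs the families. Section \ref{sec:5} proves Theorem \ref{thm:1} and gives examples.

\section{Preliminaries}\label{sec:2}

\subsection{The Bessel and Fourier-Jacobi models}
A pair is \textbf{basic} if, up to exchanging the spaces, $V=W\oplus Ev_0$ (case (B)) or $V=W$ (case (FJ)). Let $H$ be the diagonal subgroup. Let $\omega$ be trivial in case (B) and the Weil representation in case (FJ). Then $m(\pi)$ is the dimension of
\[
\CP(\pi)=\Hom_H(\pi\widehat\otimes\omega,\C).
\]

We use two conventions. First, a representation of an even special orthogonal group and its conjugate under the full orthogonal group have the same multiplicities, and we do not distinguish them.

Second, in the mixed model of the Weil representation, a Levi factor $\GL_k(E)$ acts by its natural unitary action on $\mathcal S(E^k)$ times a unitary character. We build the inverse of this character into the symbol $\rtimes$ on one side, which is the metaplectic side if there is one. For unitary groups, $d\omega$ is the symmetrized quadratic action plus a half-integral multiple of the trace. We add this multiple to infinitesimal characters on the chosen side. In this way each block contributes its own entries to $\lambda$.

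We call all the numbers $(\lambda,\epsilon)$ \textbf{entries}, where $\epsilon$ is a nonzero weight of $V_\iota$ or $W_\iota$. The entries of the cores lie in $\frac12\Z$.

\begin{thm}[Chen]\label{thm:chen}
The following hold, also with $V$ and $W$ exchanged.
\begin{enumerate}
\item Let $\pi_V,\pi_W$ be Casselman-Wallach representations. Their multiplicity equals that of
$(\xi_1\times\cdots\times\xi_r\rtimes\pi_V)\boxtimes(\xi'_1\times\cdots\times\xi'_{r'}\rtimes\pi_W)$,
where $r,r'$ are large, the new pair is basic, and the $\xi_i,\xi'_j$ are unitary unramified twists, in general position, of fixed unitary characters.
\item For every $\pi$ as in \eqref{eq:pi}, $m(\pi)\geqslant m_0$.
\item If $\pi_W$ is tempered, $\pi_1$ is Casselman-Wallach, and $\delta$ is a block with $e(\delta)\geqslant0$, then $m((\delta\rtimes\pi_1)\boxtimes\pi_W)\leqslant m(\pi_1\boxtimes\pi_W)$.
\item If $\pi$ is standard, then $m(\pi)=m_0$.
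\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 2(1)]{Ch}, applied repeatedly, and (2) is \cite[Theorem 4.4.1]{Ch}. Part (3) is \cite[Theorem 2(2), \S4.1]{Ch} combined with (1); for a $\GL_2$-block one applies part (b) there and then part (a). Part (4) is \cite[Theorem 1]{Ch}. It is stated there for tempered data and positive exponents, and (2) and (3) take care of blocks of exponent zero. Conversely, a representation induced from tempered data is a direct summand of some $\pi$ as in \eqref{eq:pi}. Since the inequality (2) holds for each summand, \eqref{eq:formula} for $\pi$ implies the formula for each summand.

We call the characters in (1) \textbf{pads}. We choose the imaginary parts of their entries to be nonzero and different, up to sign, from those of all other blocks. Pads then commute with the other blocks and do not affect $\ord$.

\subsection{Rankin-Selberg integrals}
A product of blocks for a general linear group is called standard if its exponents decrease weakly. We use the following results of Jacquet and Shalika \cite{JS,Ja}.

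\begin{thm}\label{thm:RS}
Let $\sigma,\tau$ be products of blocks. Their Rankin-Selberg integrals $\Psi(s)$ converge for $\mathrm{Re}(s)$ large, locally uniformly and holomorphically in the inducing parameters.

Suppose $\sigma,\tau$ are standard. Then they are isomorphic to their Whittaker models. The integrals satisfy the functional equation with the local factors of the $L$-parameters. The forms $\Psi(s)/L(s,\sigma\times\tau)$ are continuous and entire in $s$, and at no $s$ do they all vanish.
\end{thm}

If $\sigma_1\subset\sigma$ is also standard, the integrals for $\sigma_1$ are restrictions of those for $\sigma$. Hence $L(s,\sigma_1\times\tau)/L(s,\sigma\times\tau)$ is entire, and the two $\gamma$-factors agree. For $\GL_{k+1}\times\GL_k$ and $\GL_k\times\GL_k$, the value of $\Psi(s)/L(s,\sigma\times\tau)$ at $\frac12$ is a nonzero $\GL_k$-invariant form. It is nonzero on $\sigma_1$ exactly when the two $L$-factors have the same order at $\frac12$. The same holds with the roles of $\sigma$ and $\tau$ exchanged.

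\subsection{Reducibility}

\begin{lem}\label{lem:SV}
If $\pi$ has no inverted root, then it is isomorphic to a standard representation with the same cores.
\end{lem}
\begin{proof}
We use the criterion of Speh and Vogan \cite[Theorem 1.1]{SV}; see \cite{GI} for the metaplectic group. It implies that a representation induced from discrete data on a maximal parabolic subgroup, with negative exponent, is irreducible unless it has an inverted root. Pass from $P$ to a parabolic subgroup for which the exponent is dominant, crossing only walls on which the exponent is negative. At each wall the rank-one induced representation is irreducible. It is therefore isomorphic to the one induced from the opposite parabolic subgroup.
\end{proof}

The same criterion shows that a block lying in no integral root of $N$ can be moved past the other blocks and replaced by its $*$-dual. It also shows that, if $F=\R$ and (P) holds, every move (M2) is an isomorphism. We call a move \textbf{reducible} if it is not an isomorphism.

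\begin{lem}\label{lem:two}
Let $\delta,\delta'$ be blocks with $e(\delta)<e(\delta')$ and $\delta\times\delta'$ reducible, so that their entries are congruent modulo $\Z$. Let $\delta^\natural$ be the generic constituent.
\begin{enumerate}
\item $\delta^\natural$ is the unique irreducible quotient of $\delta\times\delta'$ and the unique irreducible subrepresentation of $\delta'\times\delta$. For a block $\eta$, let $k(\eta)$ be the order of vanishing at $\frac12$ of
\[
L(s,\delta^\natural\times\eta)/L(s,(\delta\times\delta')\times\eta).
\]
Then $k(\eta)\geqslant0$, and $k(\eta)$ is unchanged if $*$ is applied to all the representations.
\item Every other constituent is a quotient of $\Delta/\delta^\natural$, for a product of blocks $\Delta$ with the following properties. It has a reducible pair of adjacent blocks in decreasing order, and replacing this pair by its generic constituent gives $\delta^\natural$. The ratio $L(s,\Delta\times\eta)/L(s,(\delta\times\delta')\times\eta)$ is entire for all $\eta$, and so is its analogue for $\Delta^*$.
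\end{enumerate}
The exponents of $\delta^\natural$, and of each $\Delta\neq\delta'\times\delta$, lie strictly between $e(\delta)$ and $e(\delta')$.
\end{lem}
\begin{proof}
An irreducible generic representation is a product of blocks \cite{Vo}. So (1) follows from Theorem \ref{thm:RS} and duality; its last assertion is the equality of the $\gamma$-factors at $\frac12$.

For (2) we use the known constituents of $\delta\times\delta'$; see \cite{Sp} for $E=\R$. (They can also be read off from the infinitesimal character, because passing to a constituent creates no new pole in the standard $L$-factor of any twist of the representation or of its dual.) The length is two, and $\Delta=\delta'\times\delta$ suffices, unless
\[
\delta'=D(a,b),\qquad\delta=D(c,d),\qquad b-c\in\Z_{>0}.
\]
In that case $\delta^\natural=D(a,d)\times D(b,c)$, and the other constituents are Langlands quotients of
\[
D(a,b)\times D(c,d),\qquad D(a,c)\times D(b,d),\qquad D(a,d)\times\chi_b\times\chi_c.
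\]
Here $\chi_b\times\chi_c$ is either of the two principal series containing $D(b,c)$. The first two products are reducible pairs, and the third contains the pair $\chi_b\times\chi_c$.

For $\eta=D(f,g)$, their $L$-factors are the products of $\Gamma_\C(s+x)$ with $x$ running through the respective rows of
\[
\begin{array}{llll}
a+f,&c+f,&\max(a+g,b+f),&\max(c+g,d+f);\\
a+f,&b+f,&\max(a+g,c+f),&\max(b+g,d+f);\\
a+f,&b+f,&\max(a+g,d+f),&c+f.
\end{array}
\]
All these numbers are congruent modulo $\Z$. In each of the last two rows, the larger of the two middle terms is $\max(a+g,b+f)$. It follows that each of these rows, suitably reordered, dominates the first row term by term. If $\eta$ is a character with entry $f$, the comparison follows from the fact that $L(s,\chi_b\eta)L(s,\chi_c\eta)/\Gamma_\C(s+c+f)$ is entire. The list is stable under $*$. The assertion on exponents is checked on the entries.
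\end{proof}

In a reducible move (M2) we have $F=\C$ and $\delta_l=z^{-a}\bar z^{-b}$. Here $a,b\in\frac12\Z_{>0}$ for $\SO_3$, and $a,b\in\Z_{>0}$ for $\Sp_2$. The irreducible principal series $z^a\bar z^{-b}\rtimes1$ is a quotient of $\delta_l\rtimes1$ and a subrepresentation of $\delta_l^{-1}\rtimes1$. The only other constituent is finite-dimensional.

The \textbf{complexity} of $\pi$ is the following pair, ordered lexicographically. Its first member is $\sum n\,e(\delta)^2$, summed over all blocks, where $\delta$ is a block of $\GL_n$. Its second member is the number of negative terms among the $e(\delta_i)$, the $e(\delta_i)\pm e(\delta_j)$ with $i<j$, and their analogues for $\sigma_W$. Every move lowers the complexity and preserves (P), and so does every replacement of $\delta\times\delta'$ by a $\Delta$ as above. Only finitely many products of blocks have a given infinitesimal character. Hence the moves terminate, and we may use induction on the complexity.

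\section{Proof for Theorem \ref{thm:2}}\label{sec:3}

\subsection{A determinant identity}
Let the pair be basic, and fix $\iota$. Put $\sV=V_\iota$ and $\sW=W_\iota$. Let $\Fg\supset\Fh$ be their complex classical Lie algebras, of type $\mathfrak{gl}$, $\mathfrak{so}$ or $\mathfrak{sp}$. For a $\Fg$-module $U$, define
\[
\Omega=\tfrac12(C_{U\otimes\sV}-C_U\otimes1)\quad\text{on }U\otimes\sV,
\]
where $C$ is the Casimir element. For a weight $\epsilon$ put $x_\epsilon=(\lambda,\epsilon)+\frac12(\epsilon,\epsilon)$. Through the Harish-Chandra isomorphisms, with variables $\lambda$ for $\Fg$ and $\nu$ for $\Fh$, define
\[
\sA(t)=\prod_{\epsilon}(t-x_\epsilon)\in Z(\Fg)[t],\qquad
\sB(t)=(t-\tfrac12)^{n_0}\prod_{\epsilon'\neq0}\big(t-(\nu,\epsilon')\big)\in Z(\Fh)[t].
\]
Here $\epsilon$ and $\epsilon'$ run over the weights of $\sV$ and $\sW$, and $n_0\in\{0,1\}$ is the multiplicity of the zero weight in $\sW$. The characteristic identity \cite{Gr} says that $\sA(\Omega)=0$.

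Define $H$-equivariant maps $p:\sV\otimes\omega\to\omega$ and $q:\omega\to\sV\otimes\omega$ as follows. In case (B), they are the projection onto $\C v_0$ and its inclusion; put $\mathcal A=\C$. In case (FJ), let $\mathcal A$ be the Weyl algebra generated by the derived Heisenberg action of a basis $v_j$ of $\sV$ and of the dual elements $v^j$, with $[v^j,v_k]=\delta_{jk}$. Put
\[
p(v\otimes\phi)=v\phi,\qquad q(\phi)=\sum_jv_j\otimes v^j\phi.
\]
In both cases $\Fh$ maps diagonally to $U(\Fg)\otimes\mathcal A$.

\begin{pro}\label{pro:det}
In $(U(\Fg)\otimes\mathcal A)[t]$ we have
\[
p\,\frac{\sA(t)-\sA(\Omega)}{t-\Omega}\,q=
\begin{cases}\sB(t)&\text{in case \textup{(B)}},\\ \sA(t)-\sB(t)&\text{in case \textup{(FJ)}}.\end{cases}
\]
\end{pro}
In case (B), this is a polynomial form of the scalar identities of \cite{KS2,Ko}.
\begin{proof}
Let $U=M(\lambda)$ be the Verma module with very general parameter $\lambda$. In case (FJ), replace $\omega$ by the polynomial $\mathcal A$-module with weights $-\sum(k_i+\frac12)e_i$, $k_i\geqslant0$. The modules $U\otimes\omega$ are jointly faithful, so it suffices to check the identity on them. Comparing characters gives a decomposition into Verma modules for $\Fh$:
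\[
U\otimes\omega=\bigoplus_{k_i\geqslant0}M'(\nu),\qquad \nu_i=\lambda_i-\tfrac12-k_i\quad(1\leqslant i\leqslant\mathrm{rank}\,\Fh).
\]

Let $\Omega'$ be the analogue of $\Omega$ for the $\Fh$-modules $U\otimes\omega$ and $\sW$. In case (B), the Casimir eigenvalues of $\sV$ and $\sW$ differ by $1$, and $\Fh^\perp$ maps $\sW$ into $\C v_0$. Hence the compression of $\Omega$ to $U\otimes\sW$ is $\Omega'+\frac12$. In case (FJ), the operator $\Omega'-\Omega$ sends $v\otimes\phi$ to $\sum_jv_j\otimes\frac12(vv^j+v^jv)\phi$. Hence $\Omega'+\frac12=\Omega+qp$.

Fix $\nu$ as above, and let $\CE=\Hom_\Fh(M'(\nu),U\otimes\sV\otimes\omega)$. The maps $p$ and $q$ connect $\CE$ with the line $\Hom_\Fh(M'(\nu),U\otimes\omega)$.

Suppose first that all $k_i\geqslant1$. Since $U\otimes\sV=\bigoplus M(\lambda+\epsilon)$, the characteristic polynomial of $\Omega$ on $\CE$ is $\sA(t)$. The copies of $M'(\nu)$ in $U\otimes\omega\otimes\sW$ come from the summands $M'(\nu-\epsilon')\otimes\sW$, where $\Omega'$ acts on them by $(\nu,\epsilon')-\frac12(\epsilon',\epsilon')$. So the characteristic polynomial of $\Omega'+\frac12$ is $\sB(t)$.

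If $k_i=0$ and $-e_i$ is a weight, both polynomials lose the same factor $t+\nu_i$. Thus their ratio is always $\sB/\sA$.

In case (B), Cramer's rule now gives $p(t-\Omega)^{-1}q=\sB/\sA$. In case (FJ), the determinant formula for a rank-one perturbation gives $1-p(t-\Omega)^{-1}q=\sB/\sA$. Multiply by $\sA(t)$.
\end{proof}

\subsection{Raising an entry}\label{sec:raise}
Write $\pi_V=\sigma_V\rtimes\pi_{V_0}=\Ind(\tau)$. The inducing parabolic subgroup preserves a flag in $\sV$. Its graded pieces $\sV_1,\sV_2,\dots$ correspond, in order, to $\delta_1,\dots,\delta_l$, to the core, and to the duals of $\delta_l,\dots,\delta_1$. This gives an increasing filtration of $\pi_V\otimes\sV$ with
\[
\CF_i/\CF_{i-1}=\Ind(\tau\otimes\sV_i).
\]
On this quotient $\Omega$ acts through the corresponding operator for the Levi subgroup. So the quotient is killed by the product of the $\Omega-x_\epsilon$ over the weights of $\sV_i$.

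If $\epsilon$ is a weight of a piece $\sV_i$ other than the core, let $\pi_V^\epsilon$ be the $x_\epsilon$-eigenspace in $\CF_i/\CF_{i-1}$. It is induced from blocks and the same core, with parameter $\lambda+\epsilon$. For $\GL_2$-blocks this follows from
\[
D(a,b)\otimes\C^2=D(a+1,b)\oplus D(a,b+1),
\]
where $D(a,a)$ means the product of two blocks $|\cdot|^a\times|\cdot|^a\mathrm{sgn}$.

\begin{pro}\label{pro:raise}
Let the pair be arbitrary, with either space the larger. Let $\pi_W$ be a Casselman-Wallach representation with an infinitesimal character, and let $\epsilon$ be a weight of $\sV_i$ with $i\leqslant l$. Assume that
\begin{enumerate}
\item no weight of $\sV_1,\dots,\sV_{i-1}$ has the same entry as $\epsilon$;
\item $(\lambda,\epsilon+\epsilon')\neq-\frac12$ for every nonzero weight $\epsilon'$ of $W_\iota$.
\end{enumerate}
Then $m(\pi_V\boxtimes\pi_W)\leqslant m(\pi_V^\epsilon\boxtimes\pi_W)$.
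\end{pro}
\begin{proof}
After padding, the pair is basic with $V\supset W$. Let $\Pi=\prod_{\epsilon_1\neq\epsilon}(\Omega-x_{\epsilon_1})$, the product being over weights of $\sV$. The image of $\Pi$ lies in $\CF_i\cap\ker(\Omega-x_\epsilon)$. By (1), $\Omega-x_\epsilon$ is invertible on $\CF_{i-1}$, so this intersection is isomorphic to $\pi_V^\epsilon$. Restricting $\ell\circ p$ to it defines a map
\[
\CP(\pi_V\boxtimes\pi_W)\longrightarrow\CP(\pi_V^\epsilon\boxtimes\pi_W).
\]
If $\ell$ is in the kernel, then $\ell\circ p\Pi q=0$. By Proposition \ref{pro:det}, $p\Pi q=\pm\sB(x_\epsilon)$. Using the invariance of $\ell$ to move this central element to $\pi_W$, we obtain
\[
(\lambda,\epsilon)^{n_0}\prod_{\epsilon'\neq0}\big((\lambda,\epsilon+\epsilon')+\tfrac12\big)\cdot\ell=0.
\]
By (2), this gives $\ell=0$, unless $n_0=1$ and $(\lambda,\epsilon)=0$.

In the remaining case $\Fg$ is even orthogonal. Regard $\Pi$ as a matrix over $U(\Fg)\otimes_{Z(\Fg)}\C[\lambda]$, which is free over $\C[\lambda]$ by Kostant's theorem. At a very general point of the hyperplane $(\lambda,\epsilon)=0$, the modules $M(\lambda+\epsilon_1)$ have distinct infinitesimal characters, because the Pfaffian separates $\lambda+\epsilon$ from $\lambda-\epsilon$. So $\Omega$ is semisimple on $M(\lambda)\otimes\sV$. Since $x_\epsilon=x_{-\epsilon}$ there, $\Pi$ acts by zero. By Duflo's theorem on annihilators of Verma modules, it follows that $\Pi=(\lambda,\epsilon)\Pi_1$ for some matrix $\Pi_1$.

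Then $(\Omega-x_\epsilon)\Pi_1=0$ and $p\Pi_1q=\sB(x_\epsilon)/(\lambda,\epsilon)$. If we twist $\delta_i$ by $|\det|^z$, the image of $\Pi_1$ lies in $\CF_i$ for $z\neq0$. By continuity in the compact picture, this also holds for $z=0$. Now repeat the argument with $\Pi_1$ in place of $\Pi$.
\end{proof}

\subsection{Removing the inverted roots}
\begin{proof}[Proof for Theorem \ref{thm:2}]
For each $\iota$, divide $\C$ into classes by joining $t$ to $t+1$ unless $-(t+\frac12)$ is an entry of $W_\iota$. In each class containing entries of $V_\iota$, call the largest such entry the top and the smallest the bottom. Keep these fixed in what follows.

Raise every entry of every block of $\sigma_V$ to the top of its class, one step at a time. Among equal entries, always start with the earliest block. By Proposition \ref{pro:raise}, the multiplicity does not decrease. By symmetry, the entries of the dual blocks end at the bottoms of their classes. Then do the same for $\sigma_W$, and call the result $\pi^+$. By condition (2) of the proposition, no number $(\lambda,\mu)\in\frac12+\Z$ with $\mu$ a linking weight changes sign in this process. So the separated roots remain the same.

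Let $\beta$ be an integral root in $N$. It is a positive multiple of $\epsilon-\epsilon_1$, where $\epsilon,\epsilon_1$ are nonzero weights of the same $V_\iota$ or $W_\iota$, and either $\epsilon$ belongs to a block or $\epsilon_1$ belongs to a dual block. If $\beta$ is not separated, the two entries lie in one class. At the end the first is the top or the second is the bottom, so $(\lambda,\beta^\vee)\geqslant0$. If $\beta$ is separated, the sign of $(\lambda,\beta^\vee)$ never changes.

A block $D(a,b)$ may split into two characters along the way. This changes complex conjugation only on two weights whose final entries are equal, and adds to $N$ only the root between them. It therefore creates no inverted root.

Thus an inverted root of $\pi^+$ would be an inverted root $\beta$ of $\pi$ with both $\beta$ and $\bar\beta$ separated. There is none. Lemma \ref{lem:SV} and Theorem \ref{thm:chen}(2),(4) give
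\[
m_0\leqslant m(\pi)\leqslant m(\pi^+)=m_0.\qedhere
\]
\end{proof}

\section{The integral method}\label{sec:4}

In this section $m_0=1$. After padding, we may put $\pi$ in the following \textbf{normal form}. The pair is basic, and
\[
\pi=(\sigma_V\rtimes\pi_{V_1})\boxtimes(\sigma_W\rtimes\pi_{W_1}).
\]
Here $\sigma_V\boxtimes\sigma_W$ is a representation of $\GL_{k+1}\times\GL_k$ in case (B), and of $\GL_k\times\GL_k$ in case (FJ). The representations $\pi_{V_1},\pi_{W_1}$ are the cores with some pads attached, and we treat them as the cores from now on. If $F=\C$, we attach no pads to the cores; in case (B) this is achieved by making the even-dimensional space the larger one. Fix $0\neq\ell_1\in\CP(\pi_{V_1}\boxtimes\pi_{W_1})$.

For $u\in\C^{l+l'}$, let $\pi_u$ be obtained by twisting the blocks of $\sigma_V$ and $\sigma_W$ by the characters $|\det|^{u_i}$. Put $\mathbf 1=(1,\dots,1)$.

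\subsection{The integral over the open orbit}
Let $X\subset V$ and $X'\subset W$ be the isotropic subspaces underlying $\sigma_V$ and $\sigma_W$, and let $Q\subset G$ be their stabilizer. Position them so that $X$ pairs perfectly with $X'\oplus Ev_0$ in case (B), and with $X'$ in case (FJ). Then $H_Q=H\cap Q$ is $\GL_k\times H_1$, where $H_1$ is the diagonal subgroup for the basic pair $(V_1,W_1)$. In case (FJ), $\omega$ restricts to $\mathcal S(E^k)\widehat\otimes\omega_1$.

By Witt's theorem, every $H$-orbit of perfectly paired $(X,X')$ is open in $Q\backslash G$. Since $H$ and $H_Q$ are unimodular, $\delta_Q$ is trivial on $H_Q$. The next lemma is the usual open-orbit construction, as in \cite{JSZ} and \cite[\S3]{Ch}.

\begin{lem}\label{lem:integral}
Let $\Psi$ be a continuous $\GL_k$-invariant form on $\sigma_V\widehat\otimes\sigma_W^*$, with the extra factor $\mathcal S(E^k)$ in case \textup{(FJ)}. For large real $t$, the integral
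\[
f\otimes\phi\longmapsto\int_{H_Q\backslash H}(\Psi\otimes\ell_1)\big(f(h)\otimes\omega(h)\phi\big)\,dh
\]
defines an element of $\CP(\pi_{t\mathbf 1})$. It vanishes on the representation induced from a subrepresentation of $\sigma_V\boxtimes\sigma_W$ if and only if $\Psi$ vanishes on that subrepresentation. Locally, a holomorphic family of forms $\Psi$ gives a holomorphic family of functionals.
\end{lem}
\begin{proof}
Let $R(g)$ be the normalized absolute value of the determinant of the above pairing for $g^{-1}(X,X')$, scaled so that $R(1)=1$. Then $R(ygh)=|\det_Xy\,\det_{X'}y|^{-1}R(g)$ for $y\in Q$ and $h\in H$. If $h=y\kappa$ is an Iwasawa decomposition, the twist by $t\mathbf 1$ multiplies the integrand by $R(\kappa)^t$.

The orbit $H_Q\backslash H$ is closed in the set $\{R\neq0\}\subset Q\backslash G$. So the semialgebraic function $R(\kappa)$ tends to $0$ at infinity on this orbit. By moderate growth, the rest of the integrand is bounded by a semialgebraic function times continuous seminorms of $f$ and $\phi$, locally uniformly in the parameters. The \L ojasiewicz inequality gives convergence for large $t$. For the statement on vanishing, use sections $f$ supported near the base point.
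\end{proof}

\subsection{Holomorphic families}
A \textbf{family} is a weakly holomorphic map $u\mapsto\ell_u\in\CP(\pi_u)$, in the compact picture, defined on an open set. It is \textbf{primitive} if its zero set has codimension at least two.

\begin{lem}\label{lem:family}
Near every point $u_0$ there is a primitive family, unique up to an invertible holomorphic function.
\end{lem}
\begin{proof}
Twist $\sigma_V$ by a large even power of $|\det|$. Then the Rankin-Selberg integral at $s=\frac12$ is holomorphic in $u$ near $u_0$, and is not identically zero. Apply Lemma \ref{lem:integral} with a large even $t$. This gives a nonzero family for a parameter from which the desired one is reached by finitely many steps $\lambda\mapsto\lambda+\epsilon$, with $\epsilon$ in a dual block. For $D(a,b)$, we lower $b$ before $a$. We show that each step transforms a nonzero family $\ell$ into a nonzero family.

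Let $\epsilon$ be a weight of $\sV_i$. Lift $\pi_V^\epsilon$ to $\CF_i$, and apply the product of the $\Omega-x_{\epsilon_1}$ over the weights of $\sV_1,\dots,\sV_{i-1}$. This defines a holomorphic family of intertwining maps $j:\pi_V^\epsilon\to\pi_V\otimes\sV$. For general $u$, the map $j$ is an isomorphism onto the image of $\Pi$, which is a direct summand. If $V\supset W$, the proof of Proposition \ref{pro:raise} shows that $\ell\circ p\circ j$ is generically nonzero. This also covers both sides in case (FJ).

It remains to treat the smaller space $W$ in case (B). For general $u$ we have $m(\pi_u)=1$, so
\[
\CE=\CP((\pi_V\otimes\sV)\boxtimes\pi_W)=\CP(\pi_V\boxtimes(\pi_W\otimes\sW))\oplus\C\ell.
\]
The operator $\Omega$ acts on $\CE$ by transposition. Let $\Omega_W$ be the analogous operator on $\pi_W\otimes\sW$. By the proof of Proposition \ref{pro:det} and $H$-invariance, the compression of $\Omega$ to the first summand is $\frac12-\Omega_W$. Let $r:\CE\to\CP(\pi_V\boxtimes\pi_W^\epsilon)$ be restriction along $j$. It is surjective, and its target is nonzero. If $r(\Omega\ell)=0$, then $r\Omega=(\frac12-x_\epsilon)r$. This is impossible, since $\frac12-x_\epsilon$ is not a root of $\sA$ for general $u$. Hence $r(\Omega\ell)$ is the required family.

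Finally, divide by the greatest common divisor of the germs $u\mapsto\ell_u(f)$. Weierstrass division does this on a fixed polydisc, and the result is primitive. Two primitive families are proportional for general $u$. Their ratio is a meromorphic function with trivial divisor.
\end{proof}

\begin{lem}\label{lem:pure}
If $m(\pi_{u_0})=1$, then a primitive family does not vanish at $u_0$.
\end{lem}
\begin{proof}
Choose a vector $f_0$ on which the generator of $\CP(\pi_{u_0})$ is nonzero. Take an analytic arc through $u_0$ on which $\ell$ is not identically zero. The leading coefficient of $\ell$ along this arc is a nonzero element of $\CP(\pi_{u_0})$. So every $\ell_u(f)$ vanishes along the arc to at least the order of $\ell_u(f_0)$.

By the valuative criterion, $\ell_u(f)$ is integral over the ideal generated by $\ell_u(f_0)$. Principal ideals in the ring of holomorphic germs are integrally closed. Thus $\ell_u(f_0)$ divides every $\ell_u(f)$. Since $\ell$ is primitive, $\ell_u(f_0)$ is a unit.
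\end{proof}

\section{Proof for Theorem \ref{thm:1}}\label{sec:5}

\subsection{Crossing a wall}
Let $\pi$ be in normal form, with $m_0=1$, and assume (P). Consider a reducible move with result $\pi''$. From now on $V$ denotes the side on which the move takes place, whether or not it is the larger one. Write $\delta\times\delta'$ for the pair in (M1), and $\delta$ for the last block in (M2). Let $\pi'$ be obtained from $\pi$ by exchanging $\delta$ and $\delta'$, or by inverting $\delta$, respectively. Then $\ord(\pi')=\ord(\pi)$, and there are maps
\begin{equation}\label{eq:maps}
\pi\twoheadrightarrow\pi''\hookrightarrow\pi'.
\end{equation}

Let $\eta$ run through the $\eta_j$ and the $\eta_j^*$. For (M1), Lemma \ref{lem:two}(1) gives
\[
\ord(\pi)-\ord(\pi'')=2\sum_\eta k(\eta).
\]
For (M2), write $\delta=z^{-a}\bar z^{-b}$ and $\eta=z^{a'}\bar z^{b'}$. Put $k(\eta)=1$ if
\begin{equation}\label{eq:rect}
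a'\in a+\tfrac12+\Z,\qquad|a'|<a,\qquad|b'|<b,
\end{equation}
and $k(\eta)=0$ otherwise. The factor $L(s,z^x\bar z^y)$ has a pole at $\frac12$ exactly when $x$ and $y$ are negative elements of $\frac12+\Z$. Counting poles gives $\ord(\pi)-\ord(\pi'')=\sum_\eta k(\eta)$. So in both cases $\ord(\pi'')\leqslant\ord(\pi)$, with equality exactly when all $k(\eta)$ vanish.

\begin{pro}\label{pro:wall}
Let $\ell,\ell',\ell''$ be primitive families near $0$ for $\pi,\pi',\pi''$. Up to a nonzero scalar, $\ell_0$ is the pullback of $\ell'_0$ under \eqref{eq:maps}. Moreover,
\[
\ell'_0|_{\pi''}=c\,\ell''_0
\]
for a constant $c$ that is nonzero if and only if $\ord(\pi'')=\ord(\pi)$.
\end{pro}
\begin{proof}
Let $\alpha(u)$ be the difference of the twists of $\delta$ and $\delta'$ for (M1), and the twist of $\delta$ for (M2). Let $\CH=\{\alpha=0\}$. The maps \eqref{eq:maps} persist for $u\in\CH$, and are constant in the compact picture.

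Consider the hyperplanes on which an entry, or a sum or difference of two entries, takes a value in $\frac12\Z$; only nonconstant functions of $u$ are counted. They form a locally finite arrangement. Let $D$ denote either $\CH$ or a hyperplane of $\CH$ through $0$ cut out by this arrangement. Let $D^\circ$ be the complement in $D$ of the hyperplanes that do not contain $D$. It is connected and dense in $D$.

Two kinds of hyperplanes of $\CH$ are special. On $D_\eta$, the twists of $\delta$ and $\eta$ are opposite. On $D_0$, the twist of $\delta$ is zero; we use this name only when $F=\R$ and the entries of $\delta$ lie in $\frac12\Z$.

\smallskip
\emph{Step 1. For $u\in D^\circ$ we have $m(\pi'_u)=m(\pi''_u)=1$. We also have $m(\pi_u)=1$, unless $D$ is $D_0$ or some $D_\eta$.}

We apply Theorem \ref{thm:2}. Besides $\alpha=0$, at most one further equation holds on $D$. It either fixes the twist of a block or ties the twists of two blocks. An integral separated root in $N$ must involve a block that is either tied to a block on the other side, or has fixed entries in $\frac12\Z$ with $F=\R$.

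Blocks of the second kind have nonnegative exponent, by (P). So an inverted root involving them must be a root between $\delta$ and $\delta'$, and then $D=D_0$.

A block of the first kind lies in an integral root of $N$ only if $D=D_\eta$. The integral roots are then those of the move and, for (M2) in the symplectic case, possibly the long roots of $\eta$. In the latter situation the entries of $\delta$ and $\eta$ are all integers, and no root is separated.

The roots of the move are not inverted for $\pi'_u$ or $\pi''_u$. This proves the claim.

\smallskip
\emph{Step 2. The vanishing locus.}

Let $Z_D$ be the set of $u\in D^\circ$ at which the generator of $\CP(\pi'_u)$ vanishes on $\pi''_u$. Equivalently, $m(\pi'_u/\pi''_u)\neq0$. By Step 1 and Lemmas \ref{lem:family} and \ref{lem:pure}, this generator can locally be chosen holomorphic. So $Z_D$ is a closed analytic subset of $D^\circ$. Call $D$ \emph{vanishing} if $Z_D=D^\circ$. Otherwise $Z_D$ is nowhere dense. We shall show that the vanishing $D$ are exactly the $D_\eta$ with $k(\eta)>0$. Note that $D_\eta$ is cut out by the arrangement whenever $k(\eta)>0$.

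\smallskip
\emph{Step 3. For \textup{(M1)}, $\CH$ is not vanishing, and $D_\eta$ is vanishing if and only if $k(\eta)>0$.}

Let $D$ be $\CH$ or $D_\eta$, and let $u\in D^\circ$. No block of $\sigma_W$ lies in an integral root of $N$. So, after replacing one of them by its $*$-dual if necessary, we may assume that $\eta$ is a block of $\sigma_W^*$. Then $D$ is stable under translation by $\C\mathbf 1$.

The general linear factors of $\pi'_u$ and $\pi''_u$ are isomorphic to standard ones. Apply Lemma \ref{lem:integral} to $\pi'_u$, with $\Psi$ the normalized Rankin-Selberg form at $\frac12$. If $t$ is large and $u+t\mathbf 1\in D^\circ$, we obtain the generator of $\CP(\pi'_{u+t\mathbf 1})$. By the remarks after Theorem \ref{thm:RS}, it vanishes on $\pi''_{u+t\mathbf 1}$ exactly when the order of the pole drops. This drop is $0$ for $\CH$ and $k(\eta)$ for $D_\eta$.

If the drop is zero, then $Z_D\neq D^\circ$. If it is positive, then $Z_D$ contains a real interval of the connected curve $(u+\C\mathbf 1)\cap D^\circ$, and hence contains $u$.

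\smallskip
\emph{Step 4. If $m(\pi_u)=1$ for some $u\in D^\circ$, then $D$ is not vanishing.}

Let $\CM:\pi_u\to\pi'_u$ be the intertwining operator, multiplied by the power of $\alpha(u)$ that makes it holomorphic and nonzero on $\CH$. On $\CH$ it is the composite \eqref{eq:maps} up to a scalar. Indeed, in rank one its image has the generic constituent both as unique irreducible quotient and as unique irreducible subrepresentation, and that constituent occurs only once. For small $\alpha(u)\neq0$, the operator $\CM$ is invertible.

We first check that $\CH$ is not vanishing for (M2). The unnormalized operator for $\mathrm{SL}_2(\C)$ has a simple pole at this point, and the Plancherel measure is regular and nonzero. So the convergent operator $\CM':\pi'_u\to\pi_u$ satisfies $\CM\CM'=\alpha(u)$ up to a unit. On $\CH$, the image of $\CM'$ is the kernel of $\pi_u\to\pi''_u$. Suppose $\CH$ were vanishing. Then $\alpha^{-1}\ell'\CM$ would be a holomorphic family which is nonzero on this kernel at general points of $\CH$. Together with the functional pulled back from $\pi''_u$, it would give $m(\pi_u)\geqslant2$. This contradicts Step 1.

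So $\CH$ is not vanishing for either move. It follows that, near any point of $\CH$, composing a primitive family for $\pi'$ with $\CM$ gives a primitive family for $\pi$. At $0$, this proves the first assertion of the proposition. At a point $u\in D^\circ$ with $m(\pi_u)=1$, Lemma \ref{lem:pure} gives $u\notin Z_D$.

\smallskip
\emph{Step 5. $D_0$ is not vanishing.}

Choose $u\in D_0^\circ$ at which all blocks other than $\delta,\delta'$ are unitary. These blocks commute with $\delta$ and $\delta'$. So $\pi_u=(\delta\times\delta'\rtimes\pi_1)\boxtimes\pi_2$ with $\pi_1,\pi_2$ tempered. By (P), both exponents are nonnegative. Theorem \ref{thm:chen}(3), applied twice, gives $m(\pi_u)\leqslant m(\pi_1\boxtimes\pi_2)=1$. Equality holds by Theorem \ref{thm:chen}(2), and Step 4 applies.

\smallskip
\emph{Step 6. For \textup{(M2)}, $D_\eta$ is vanishing if and only if $k(\eta)=1$.}

Let $u\in D_\eta^\circ$. The root of the move and its conjugate are both separated exactly when \eqref{eq:rect} holds. So if $k(\eta)=0$, Theorem \ref{thm:2} and Step 4 apply.

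Suppose $k(\eta)=1$. Reordering blocks, write $\pi_u=(\delta\rtimes\rho)\boxtimes(\eta\rtimes\rho')$ with $\rho,\rho'$ irreducible. Then $\pi'_u/\pi''_u\cong K\boxtimes(\eta\rtimes\rho')$ for a nonzero subrepresentation $K\subset\delta\rtimes\rho$. By our normal form, $V\subset W$.

Put $\eta_0=\delta^{-1}|\cdot|^{-1/2}$. Realize $\delta\rtimes\rho$ and $\eta_0\rtimes\rho'$ using the same isotropic line, with stabilizer $P_V$ in $G_V$. Choose $0\neq\ell_2\in\CP(\rho\boxtimes\rho')$. Let $\mathrm{ev}$ be evaluation at $0$ in the mixed model in case (FJ), and the identity in case (B). Consider
\[
f\otimes f'\otimes\phi\longmapsto\int_{P_V\backslash G_V}\ell_2\big(f(h)\otimes f'(h)\otimes\mathrm{ev}(\omega(h)\phi)\big)\,dh.
\]
The integrand is a density, because the factor $|\cdot|^{-1/2}$ in $\eta_0$ is cancelled by the modulus character of the larger group in case (B), and by $\mathrm{ev}$ in case (FJ). So this is an invariant functional.

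Since $\rho$ is irreducible, $\ell_2$ is nondegenerate in its first variable. Given $f\neq0$, we can therefore make the integral nonzero by taking $f'$ supported near a point where $f$ does not vanish. Hence $m(K\boxtimes(\eta_0\rtimes\rho'))\neq0$.

Now $\eta_0\rtimes\rho'\cong\eta_0^{-1}\rtimes\rho'$, and $\eta_0^{-1}$ has entries $-a+\frac12$ and $-b+\frac12$. By \eqref{eq:rect}, Proposition \ref{pro:raise} allows us to raise these to $a'$ and $b'$. Thus $m(K\boxtimes(\eta\rtimes\rho'))\neq0$, that is, $u\in Z_{D_\eta}$.

\smallskip
\emph{Step 7. Conclusion.}

Near $0$, the sets $D^\circ$ cover $\CH$ outside a subset of codimension two in $\CH$. On their union, $\ell'_u$ and $\ell''_u$ are generators, by Step 1 and Lemma \ref{lem:pure}. So $\ell'_u|_{\pi''_u}=c(u)\ell''_u$ for a holomorphic function $c$. By Hartogs' theorem, $c$ extends to a neighborhood of $0$ in $\CH$, and the identity extends by continuity.

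The zero set of $c$ is empty or of pure codimension one. It meets each $D^\circ$ in $Z_D$. By Steps 1 and 4, it does not meet $\CH^\circ$. So it is the union of the vanishing hyperplanes. By Steps 1 and 3--6, these are the $D_\eta$ with $k(\eta)>0$. Hence $c(0)\neq0$ if and only if every $k(\eta)$ is zero.
\end{proof}

\subsection{The induction}
For a reducible move, each constituent of the kernel in rank one is a quotient of some $\Delta/\delta^\natural$ as in Lemma \ref{lem:two}(2). Let $\pi_\Delta$ be obtained from $\pi$ by inserting $\Delta$ in place of $\delta\times\delta'$. For (M2), we take only $\pi_\Delta=\pi'$. Thus
\begin{equation}\label{eq:kernel}
\text{$\ker(\pi\to\pi'')$ has a finite filtration by quotients of the $\pi_\Delta/\pi''$.}
\end{equation}

\begin{proof}[Proof for Theorem \ref{thm:1}]
We use induction on the complexity. Suppose $m_0=0$. Standard representations are covered by Theorem \ref{thm:chen}(4). For a reducible move, $m(\pi'')=m(\pi_\Delta)=0$ by induction, so $m(\pi)=0$ by \eqref{eq:kernel}. The other moves are isomorphisms.

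Suppose $m_0=1$. Padding changes neither $m$ nor $\ord$, and only adds moves that are isomorphisms. So we may assume that $\pi$ is in normal form. We have seen that no move increases $\ord$. We prove that the following are equivalent:
\begin{itemize}
\item[(a)] $m(\pi)=1$;
\item[(b)] the primitive family satisfies $\ell_0\neq0$;
\item[(c)] $\ord(\pi^\flat)=\ord(\pi)$.
\end{itemize}
Lemma \ref{lem:pure} shows that (a) implies (b), so all three hold for standard $\pi$. A move that is an isomorphism extends to a holomorphic family of isomorphisms near $0$, and preserves all three conditions. So let the first move of the chosen sequence be reducible.

By Proposition \ref{pro:wall}, (b) holds if and only if $\ord(\pi'')=\ord(\pi)$ and $\ell''_0\neq0$. By induction, the second condition means $\ord(\pi^\flat)=\ord(\pi'')$. Hence (b) and (c) are equivalent.

Assume they hold. Then $m(\pi'')=1$ by induction. Each inclusion $\pi''\subset\pi_\Delta$ is of the kind considered in Proposition \ref{pro:wall}. By Lemma \ref{lem:two},
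\[
\ord(\pi'')\leqslant\ord(\pi_\Delta)\leqslant\ord(\pi)=\ord(\pi'').
\]
Proposition \ref{pro:wall} and Lemma \ref{lem:pure} now show that the primitive family of $\pi_\Delta$ is nonzero on $\pi''$ at $0$. In particular (b) holds for $\pi_\Delta$, and $m(\pi_\Delta)=1$ by induction. Since the generator is nonzero on $\pi''$, we get $m(\pi_\Delta/\pi'')=0$. By \eqref{eq:kernel}, every functional on $\pi$ factors through $\pi''$. This proves (a).

If these conditions fail, then $m(\pi)\geqslant2$ by Theorem \ref{thm:chen}(2).
\end{proof}

\subsection{Examples}

\begin{ex}
Let $m_0=1$, $\sigma_V=|\cdot|^{1/2}\times|\cdot|^{3/2}$ and $\sigma_W=|\cdot|$. There is one move. It has $k(|\cdot|^{-1})=1$, so $m(\pi)\geqslant2$. Thus positivity of the exponents alone does not imply \eqref{eq:formula}. In particular, \cite[Theorem 4.3.1]{Ch} has to be read with the ordering hypothesis of the main theorem of that paper.
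\end{ex}

\begin{ex}\label{ex:2}
For $\SO_4(\C)\times\SO_3(\C)$, take $\sigma_V=\bar z^{-1}\times z^{-1}$ and $\sigma_W=|\cdot|^{-1/2}$. There is one reducible move on each side. They lead to $z\bar z^{-1}\times1$ and $z^{1/2}\bar z^{-1/2}$. We have $\ord(\pi)=2$ and $\ord(\pi^\flat)=0$, so $m(\pi)\geqslant2$. Neither move lowers $\ord$ when made alone. A small nonzero twist that preserves both reducibilities removes all the poles. So $\pi$ is an isolated exceptional point in a three-dimensional parameter space.
\end{ex}

\begin{ex}\label{ex:3}
Let $\pi_V$ be a holomorphic discrete series of $\RU(2,1)$. Its restriction to $\RU(1,1)$ maps onto a discrete series $\tau$. Choose a principal series $\eta\rtimes1$ with quotient $\tau^\vee$. Then $m(\pi_V\boxtimes(\eta\rtimes1))\geqslant1$. On the other hand $m_0=0$, because $\pi_V$ has no Whittaker model. So (P) cannot be omitted from Theorem \ref{thm:1}.
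\end{ex}

\end{document}
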